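\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gl}{gl(1|1)}
\newcommand{\eps}{\varepsilon}

\title{\bf A direct proof of the recursion formula for the universal $\gl$ weight system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recursion formula of Figueroa-O'Farrill, Kimura and Vaintrob for the universal weight system of the Lie superalgebra $\gl$. A chord acts on the arc it spans as the Casimir element minus a product of two odd derivations, and the formula is the Leibniz rule for this product. The proof uses only the commutation relations of $\gl$.
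\end{abstract}

\section*{Introduction}

Vassiliev knot invariants are described, order by order, by functions on chord diagrams called weight systems \cite{BN,K}. A Lie algebra with an invariant inner product gives a \emph{universal} weight system, with values in the center of its enveloping algebra \cite{K}, and so does a Lie superalgebra \cite{V1}. Evaluating it from the definition takes a long noncommutative computation, so one looks for rules that work with the diagrams alone.

Chmutov and Varchenko \cite{CV} found such a rule for $sl_2$, and Figueroa-O'Farrill, Kimura and Vaintrob \cite{FKV} found one for $\gl$. The latter was applied to the Melvin--Morton conjecture in \cite{V2}. It is now known that the $\gl$ weight system depends only on the intersection graph of a diagram \cite{CL}, and that it specializes to the skew characteristic polynomial of \cite{DL}; see \cite[Theorem 4.3]{KL}. Yang \cite{Y} has given a different recursion, valid for every $gl(m|n)$, which involves arbitrary permutations in place of chord diagrams.

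This paper gives a new proof of the main theorem of \cite{FKV}. Let $W$ be the universal weight system of $\gl$. Write $h$ for the identity matrix, viewed as an element of $\cU(\gl)$, and $c$ for the quadratic Casimir element.

\begin{mainthm}[\cite{FKV}]
For every chord diagram $D$, the value $W(D)$ is a polynomial with integer coefficients in $c$ and $y=-h^2$. If $a$ is any chord of $D$, and $b_1,\dots,b_k$ are the chords that cross it, then
\begin{equation}\label{eq:rec}
\begin{split}
W(D)={}&c\,W(D_a)-y\sum_i W(D_{a,i})\\
&+y\sum_{i<j}\Bigl(W(D^{+-}_{a,ij})+W(D^{-+}_{a,ij})
-W(D^{l}_{a,ij})-W(D^{r}_{a,ij})\Bigr).
\end{split}
\end{equation}
Here $D_a=D-a$ and $D_{a,i}=D-a-b_i$. With $l_i$ and $r_i$ denoting the ends of $b_i$ to the left and to the right of $a$, the last four diagrams consist of $D-a-b_i-b_j$ and one new chord:
\[
\begin{array}{c|cccc}
\text{diagram}&D^{+-}_{a,ij}&D^{-+}_{a,ij}&D^{l}_{a,ij}&D^{r}_{a,ij}\\[3pt]
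\hline
\text{new chord}&\{l_i,r_j\}&\{r_i,l_j\}&\{l_i,l_j\}&\{r_i,r_j\}
\end{array}
\]
\end{mainthm}

The proof in \cite{FKV}, which is the only one we know in the literature, has two parts. The first classifies cyclic $\gl$-modules and decomposes their tensor products, in order to obtain a relation among invariant tensors of order four. The second turns this relation into four eight-term relations. It then verifies (\ref{eq:rec}) by induction on the number of endpoints on one side of $a$, with seven configurations to consider. This induction comes from \cite{CV}, and it was used again in \cite{AK} for a color Lie algebra.

We need neither the representation theory nor this induction. The chord $a$ is removed in one step, which leaves the operator $c-\partial_P\partial_Q$ acting on the product of the other chords. Here $\partial_P$ and $\partial_Q$ are derivations that kill every chord not crossing $a$. When they fall on the same chord we get the first sum in (\ref{eq:rec}), and when they fall on different chords we get the second.

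Both algebraic ingredients have known sources, although we prove them from scratch. Lemma~\ref{lem:casimir} is a form of the standard identity $\Delta(c)=c\otimes1+1\otimes c+2C$, which relates the coproduct of a Casimir element to the Casimir tensor $C$. Lemma~\ref{lem:chord} is a factored form of the ``bubble'' relation and the ``fundamental relation'' of \cite[\S\S2.4--2.5]{FKV}. Our contribution is the way they are combined.

Section 1 recalls the definition of $W$. Section 2 contains the two lemmas, and Section 3 proves the theorem. Section 4, which the proof does not use, obtains the formula of \cite{CV} by the same method.

\section{Weight systems and Lie superalgebras}

We work over $\C$, and all brackets are supercommutators. Let $L$ be a finite-dimensional Lie superalgebra and $\cU=\cU(L)$ its enveloping algebra.

Consider the superalgebra $T=\cU^{\otimes N}$. For $u\in\cU$, let $u_p\in T$ be the tensor with $u$ in position $p$ and $1$ elsewhere. Elements in different positions supercommute:
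\[
u_pv_q=(-1)^{|u||v|}v_qu_p\qquad(p\ne q).
\]
Let $\mu:T\to\cU$ be the linear map that multiplies the tensor factors from left to right. On a product whose factors stand in increasing order of position, $\mu$ simply erases the subscripts.

Suppose that $L$ has an even invariant inner product, with inverse tensor $C=\sum_\alpha u^\alpha\otimes v^\alpha$. For $p\neq q$ put $C_{pq}=\sum_\alpha u^\alpha_pv^\alpha_q$. Since $C$ is supersymmetric, $C_{pq}=C_{qp}$. Since $C$ is even, $C_{pq}$ commutes with everything in the other positions.

\begin{dfn}
A \emph{chord diagram} $D$ is an oriented circle with finitely many disjoint pairs of marked points, called chords. Cut the circle and number the marked points $1,\dots,N$ in order. The \emph{universal weight system} of $L$ is
\begin{equation}\label{eq:def}
W(D)=\mu\Bigl(\,\prod_{\{p,q\}\in D}C_{pq}\Bigr).
\end{equation}
\end{dfn}

This is the definition of \cite{V1,FKV}: sorting the factors by position produces the usual sign for each exchange of two odd elements. Positions that carry no endpoint contribute a factor $1$, so there is no need to renumber after deleting chords. The empty diagram has value $1$.

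The value (\ref{eq:def}) does not depend on the cut \cite{V1}. Our argument works for any fixed cut and does not use this fact.

\section{Two identities for $\gl$}

\subsection{The commutation relations}

From here to the end of Section 3, $L=\gl$. It has the basis
\[
h=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
G=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
P=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
Q=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
written $H,G,Q_-,Q_+$ in \cite{FKV}. The elements $h,G$ are even, $P,Q$ are odd, $h$ is central, and
\begin{equation}\label{eq:comm}
[P,G]=P,\quad [Q,G]=-Q,\quad [P,Q]=h,\quad [P,P]=[Q,Q]=0.
\end{equation}
As in \cite{FKV}, we take
\[
C=G\otimes h+h\otimes G+P\otimes Q-Q\otimes P,
\qquad c=2hG+PQ-QP.
\]
Since $PQ+QP=h$ in $\cU$, we have
\begin{equation}\label{eq:halves}
hG+PQ=\tfrac12(c+h),\qquad hG-QP=\tfrac12(c-h).
\end{equation}
The brackets of $P$, $Q$ and $G$ with $hG+PQ$ are $hP-Ph$, $-hQ+hQ$ and $-PQ+PQ$. They all vanish, so $c$ is central.

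Because $h$ is even and central, $\mu$ factors through the tensor power of $\cU$ over $\C[h]$. We now let $T$ denote this tensor power. In other words, we identify all the $h_p$ and treat $h$ as a scalar. Then
\begin{equation}\label{eq:Cpq}
C_{pq}=h(G_p+G_q)+P_pQ_q+P_qQ_p .
\end{equation}

\subsection{The Casimir identity}

\begin{lemma}\label{lem:casimir}
Let $x\in\cU$ be homogeneous and put $\eps=(-1)^{|x|}$. Then
\[
h(Gx+xG)+\eps(PxQ-QxP)=cx-[P,[Q,x]].
\]
\end{lemma}

\begin{proof}
Expanding the brackets gives
\[
[P,[Q,x]]=PQx-\eps PxQ+\eps QxP-xQP.
\]
Adding this to the left-hand side of the lemma, we get $(hG+PQ)x+x(hG-QP)$. By (\ref{eq:halves}) this equals $cx$, since $c$ and $h$ are central.
\end{proof}

\subsection{Brackets with a chord}

\begin{lemma}\label{lem:chord}
For distinct positions $p,q,p',q'$ we have
\begin{equation}\label{eq:bracket}
[P_p,C_{pq}]=h(P_p-P_q),\qquad [Q_p,C_{pq}]=-h(Q_p-Q_q),
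\end{equation}
and
\begin{multline}\label{eq:four}
(P_p-P_q)(Q_{p'}-Q_{q'})+(P_{p'}-P_{q'})(Q_p-Q_q)\\
=C_{pp'}+C_{qq'}-C_{pq'}-C_{qp'}.
\end{multline}
\end{lemma}

\begin{proof}
By (\ref{eq:comm}), the brackets of $P_p$ with the three summands of (\ref{eq:Cpq}) are $hP_p$, $0$ and $-hP_q$. Those of $Q_p$ are $-hQ_p$, $hQ_q$ and $0$. This proves (\ref{eq:bracket}). On the right of (\ref{eq:four}) the terms containing $G$ cancel, and the remaining eight terms are those on the left.
\end{proof}

\section{The universal $\gl$ weight system}

\subsection{Removing a chord}

Fix a diagram $D$, a cut, and a chord $a=\{s,t\}$ with $s<t$. Let $I=\{p: s<p<t\}$. Exchanging left and right does not change (\ref{eq:rec}), so we may take $I$ to be the left side of $a$.

Let $Z\in T$ be the product of the $C_{pq}$ over all chords other than $a$. Thus $W(D)=\mu(C_{st}Z)$ and $W(D_a)=\mu(Z)$. Define two odd derivations of $T$ by
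\[
\partial_P=\sum_{p\in I}[P_p,\,\cdot\,],\qquad
\partial_Q=\sum_{p\in I}[Q_p,\,\cdot\,].
\]
If $X\in T$ involves only positions in $I$, the Leibniz rule in $\cU$ gives
\begin{equation}\label{eq:equiv}
\mu(\partial_PX)=[P,\mu(X)],\qquad \mu(\partial_QX)=[Q,\mu(X)].
\end{equation}

\begin{prop}\label{prop:remove}
$W(D)=c\,W(D_a)-\mu(\partial_P\partial_QZ)$.
\end{prop}

\begin{proof}
The element $Z$ is a sum of products $AXB$ of homogeneous tensors, where $A$ involves only positions before $s$, $X$ only positions in $I$, and $B$ only positions after $t$. With $\eps=(-1)^{|X|}$ we have
\[
C_{st}\,AXB=A\bigl(h(G_sX+XG_t)+\eps(P_sXQ_t-Q_sXP_t)\bigr)B.
\]
The factors on the right stand in order of position. Lemma~\ref{lem:casimir} for $x=\mu(X)$, followed by (\ref{eq:equiv}), therefore gives
\[
\mu(C_{st}\,AXB)=c\,\mu(AXB)-\mu\bigl(A(\partial_P\partial_QX)B\bigr).
\]
Finally, $A(\partial_P\partial_QX)B=\partial_P\partial_Q(AXB)$, because both derivations kill $A$ and $B$, and the sign $(-1)^{|A|}$ occurs twice.
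\end{proof}

\subsection{Proof of the recursion formula}

It remains to compute $\partial_P\partial_QZ$. Both derivations kill $C_{pq}$ if the chord $\{p,q\}$ does not cross $a$. This is clear when $p,q\notin I$. When $p,q\in I$ the contributions of the two ends cancel, since the right-hand sides of (\ref{eq:bracket}) are antisymmetric in $p$ and $q$.

For the chord $b_i$ write $C_i=C_{l_ir_i}$. As $l_i\in I$ and $r_i\notin I$, formula (\ref{eq:bracket}) gives
\begin{equation}\label{eq:dC}
\partial_PC_i=h(P_{l_i}-P_{r_i}),\qquad
\partial_QC_i=-h(Q_{l_i}-Q_{r_i}).
\end{equation}
In particular $\partial_P\partial_QC_i=-h[P_{l_i},Q_{l_i}]=-h^2=y$.

Let $Z_i$ be the product $Z$ with the factor $C_i$ omitted, and let $Z_{ij}$ be the product with both $C_i$ and $C_j$ omitted. All factors of $Z$ are even and occupy disjoint positions, so $\partial_QZ=\sum_jZ_j\,\partial_QC_j$. Applying $\partial_P$, and then using (\ref{eq:dC}) and (\ref{eq:four}), we find
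\begin{align*}
\partial_P\partial_QZ
&=\sum_iZ_i\,\partial_P\partial_QC_i
+\sum_{i<j}Z_{ij}\bigl(\partial_PC_i\;\partial_QC_j+\partial_PC_j\;\partial_QC_i\bigr)\\
&=y\sum_iZ_i
+y\sum_{i<j}Z_{ij}\bigl(C_{l_il_j}+C_{r_ir_j}-C_{l_ir_j}-C_{r_il_j}\bigr).
\end{align*}
By the definition (\ref{eq:def}), $\mu$ sends the last line to
\[
y\sum_iW(D_{a,i})
+y\sum_{i<j}\Bigl(W(D^l_{a,ij})+W(D^r_{a,ij})-W(D^{+-}_{a,ij})-W(D^{-+}_{a,ij})\Bigr).
\]
Substituting this in Proposition~\ref{prop:remove} gives (\ref{eq:rec}).

Each use of (\ref{eq:rec}) lowers the number of chords, and the empty diagram has value $1$. Hence $W(D)\in\Z[c,y]$, and the theorem is proved. \qed

\begin{rem}
The normalization of the inner product is immaterial. Replace $C$ by $\alpha C+\beta\,h\otimes h$, and accordingly $c$ by $\alpha c+\beta h^2$. The scalar $\beta h^2$ is killed by the derivations and cancels on the right of (\ref{eq:four}). The last term of Proposition~\ref{prop:remove} and the final expression for $\partial_P\partial_QZ$ each acquire a factor $\alpha$. So (\ref{eq:rec}) holds with $y=-\alpha^2h^2$. The supertrace form corresponds to $\alpha=-1$, $\beta=1$, and again gives $y=-h^2$.
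\end{rem}

\subsection{An example}

Let $K_n$ be the diagram of $n$ pairwise crossing chords. Formula (\ref{eq:rec}) gives $W(K_1)=c$, $W(K_2)=c^2-y$ and $W(K_3)=c^3-3cy$. For $K_4$, take $a=\{1,5\}$ and $b_i=\{i+1,i+5\}$. The pairs $(1,2)$, $(2,3)$ and $(1,3)$ contribute $-2y$, $-2y$ and $2y$ to the last sum. Thus
\[
W(K_4)=c(c^3-3cy)-3y(c^2-y)-2y^2=c^4-6c^2y+y^2,
\]
as in the tables of \cite{FKV}.

\section{Relation with the $sl_2$ recursion}

Now let $L=sl_2$ with the trace form, and take tensor powers over $\C$ again. Choose a basis $\mathbf e=(e^1,e^2,e^3)$ with $[e^1,e^2]=e^3$ and its cyclic permutations. In vector notation, $C_{pq}=-2\,\mathbf e_p\cdot\mathbf e_q$ and $c=-2\,\mathbf e\cdot\mathbf e$. Since $c$ is central, expanding the brackets gives the analogue of Lemma~\ref{lem:casimir}:
\[
-2\sum_\alpha e^\alpha xe^\alpha=cx+\sum_\alpha[e^\alpha,[e^\alpha,x]].
\]
Keep the notation of Section 3 and put $\partial_\alpha=\sum_{p\in I}[e^\alpha_p,\,\cdot\,]$. The proof of Proposition~\ref{prop:remove} shows that $W(D)=c\,W(D_a)+\sum_\alpha\mu(\partial_\alpha^2Z)$.

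By the invariance of $C$, the $\partial_\alpha$ kill the chords that do not cross $a$. For the other chords, $\partial_\alpha C_i=2(\mathbf e_{l_i}\times\mathbf e_{r_i})^\alpha$, and hence
\[
\sum_\alpha\partial_\alpha^2C_i=-2C_i,\qquad
\sum_\alpha\partial_\alpha C_i\;\partial_\alpha C_j
=C_{l_il_j}C_{r_ir_j}-C_{l_ir_j}C_{r_il_j}\quad(i\ne j).
\]
The second equation is Lagrange's identity, whose role for $sl_2$ is explained in \cite{V2}. The Leibniz rule now yields the formula of Chmutov and Varchenko \cite{CV}:
\[
W(D)=(c-2k)\,W(D_a)+2\sum_{i<j}\Bigl(W(D^{\parallel}_{a,ij})-W(D^{\times}_{a,ij})\Bigr).
\]
Here $D^{\parallel}_{a,ij}$ is $D_a$ with $b_i,b_j$ replaced by $\{l_i,l_j\},\{r_i,r_j\}$, and $D^{\times}_{a,ij}$ is $D_a$ with $b_i,b_j$ replaced by $\{l_i,r_j\},\{r_i,l_j\}$.

\end{document}
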